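\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\nst}{\mathrm{nst}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\fklt}{\mathfrak{lt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vphi}{\varphi}
\newcommand{\epl}[1]{#1^{\mathrm{L}}}
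\newcommand{\epr}[1]{#1^{\mathrm{R}}}
\newcommand{\LV}{\overleftarrow{V}}
\newcommand{\RV}{\overrightarrow{V}}
\newcommand{\marc}[1]{\underset{#1}{\smile}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Peeling rainbow supercharacters one node at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bragg and Thiem decomposed the restrictions of rainbow and double rainbow supercharacters of the finite unitriangular groups using core modules and peel modules. We give a short proof of both theorems. Up to a scalar, a restricted rainbow is a power of the function that counts the fixed vectors of a matrix, and deleting the first or last index either preserves this count or divides it by $q$. Removing the indices one at a time then produces the decompositions term by term. The same procedure gives the supercharacter coefficients for any number of nested rainbows, including the known formulas involving poset $q$-binomials.
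\end{abstract}

\section{Introduction}

For a finite totally ordered set $N$, write $\UT_N$ for the group of unipotent upper-triangular $N\times N$ matrices over $\FF_q$. The work of Andr\'e \cite{An95}, Yan \cite{Ya} and Diaconis--Isaacs \cite{DI}, in the coarser form of \cite{BeT}, attaches a supercharacter $\chi^\lambda$ to each set partition $\lambda$ of $N$. These characters form a basis of the Hopf algebra of symmetric functions in noncommuting variables, and the coproduct records their restrictions along inclusions $N\subseteq N'$ \cite{AIM,BeT}. The restriction coefficients can be computed recursively \cite{Th,TV}, and \cite{LT} determines which of them vanish, but explicit formulas are scarce.

Bragg and Thiem \cite{BT} (see also the extended abstract \cite{BT13}) found such formulas for nested arcs whose endpoints all lie outside $N$. A \emph{rainbow} consists of $m$ arcs that span all of $N$, and a \emph{double rainbow} has $\ell$ further arcs that span a subinterval. Their principal results are the following.
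\begin{description}
\item[Rainbows.] The restriction is an explicit sum of core modules \cite[Theorem 3.10]{BT}.
\item[Double rainbows.] The restriction is an explicit sum of peel modules tensored with smaller rainbows \cite[Theorem 4.3]{BT}. This contains the rainbow case, and we refer to it as the main theorem.
\item[Coefficients.] In both cases the supercharacter multiplicities can be expressed through poset $q$-binomial coefficients \cite[Corollaries 3.11 and 4.11]{BT}.
\end{description}
Their proofs, which are the only ones we know, add one arc at a time. For rainbows this requires a tensor product rule for core modules. For the main theorem, a second induction on the number of arcs establishes an expansion with forbidden positions \cite[Lemma 4.4]{BT}. That expansion is then applied four times, twice in order to reassemble part of what has just been expanded.

We instead keep all the arcs together and remove one node at a time. Let $\pi_I(u)$ be the number of vectors fixed by the submatrix of $u$ on an interval $I$. If $I'$ is obtained from $I$ by deleting an end, then
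$$\pi_I^k=\pi_{I'}^k+(q^k-1)\,\psi\,\pi_{I'}^{k-1},$$
where $\psi$ is the character of a single column or row. Checking this takes two cases, whatever the value of $k$. The main theorem follows by sweeping in once from the left and once from the right. Each summand of a peel module appears once and already has its final coefficient, so we need no tensor product rule, $q$-binomial identity or resummation. Beyond linear algebra and elementary character theory, we use only the standard description of the supercharacters (Proposition \ref{Background}). No result of \cite{BT} is assumed.

The three statements above and the modules in them are due to Bragg and Thiem. So are the plan of treating the left side before the right, and the use of the zeros of $\chi^\lambda$ to handle forbidden positions. The case $k=1$ of the displayed identity is a form of the one-arc branching rule of \cite[Section 4]{Th}, and the ranks that determine the $\pi_I$ are the invariants Yan uses to separate superclasses \cite[Section 3]{Ya}.

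Section \ref{Prelim} fixes notation and states the background. Section \ref{Rainbow} proves the identity and the rainbow theorem, and Section \ref{Peel} proves the main theorem. Section \ref{Coeff}, which is not needed for either theorem, continues the sweep until no nodes remain. This gives the supercharacter coefficients for any number of nested rainbows. We have not seen that general formula elsewhere; \cite[Corollary 4.5]{BT} decomposes these restrictions into tensor products of peel and core modules.

\medskip
\noindent\textbf{Conventions.} Products and powers of functions are pointwise, and $nV$ is the direct sum of $n$ copies of $V$. All modules are complex, so we prove isomorphisms by comparing characters.

\section{Preliminaries}\label{Prelim}

Here we recall the combinatorics of arcs and the standard facts about supercharacters. The elements of $N$ are called \emph{nodes}. An \emph{interval} is a possibly empty subset that contains every node lying between two of its members, and $[i,j]$, $(i,j)$, $[i,j)$, $(i,j]$ denote intervals of $N$.

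\subsection{Set partitions}

An \emph{arc} $i\smile j$ is a pair of nodes $i<j$. It \emph{joins} $i$ and $j$ and \emph{covers} the nodes of $(i,j)$. A \emph{set partition} is a set of arcs with distinct left endpoints and distinct right endpoints. Its \emph{blocks} are the connected components of the graph that it forms on $N$. Let $\scS_N$ be the set of all set partitions. For $\lambda\in\scS_N$, we write $\epl\lambda$ and $\epr\lambda$ for its sets of left and right endpoints, and $\lambda_I$ for the set of its arcs with both endpoints in $I$. For $A,C\subseteq N$, put
\begin{align*}
\nst^\lambda_\lambda&=\#\{(i\smile l,\,j\smile k)\in\lambda\times\lambda\mid i<j<k<l\},\\
\nst^\lambda_A&=\#\{(i\smile l,\,j)\in\lambda\times A\mid i<j<l\},\\
\wt^\uparrow_C(A)&=\#\{(i,j)\in A\times C\mid i<j\}.
\end{align*}

\subsection{Supercharacters and their modules}

Let $B_N$ be the group of invertible upper-triangular matrices. The \emph{superclass} of $u\in\UT_N$ is $1+B_N(u-1)B_N$. Let $\fklt_N$ be the set of strictly lower-triangular matrices, and let $\overline v$ denote the strictly lower-triangular part of a matrix $v$. Choose a nontrivial character $\vartheta$ of $(\FF_q,+)$. The complex vector space with basis $\fklt_N$ carries two $\UT_N$-module structures,
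$$\LV_N:\quad u\cdot v=\vartheta\big(\tr((u-1)v)\big)\,\overline{uv},\qquad\qquad
\RV_N:\quad u\cdot v=\vartheta\big(\tr(v(u^{-1}-1))\big)\,\overline{vu^{-1}}.$$
With $e_{ij}$ the matrix units, set $u_\lambda=1+\sum_{i\smile j\in\lambda}e_{ij}$ and $v_\lambda=\sum_{i\smile j\in\lambda}e_{ji}$.

The following facts are proved for arcs labeled by $\FF_q^\times$ in \cite{An01,ADS,DI,Ya}. Summing over the labels gives the version used here; see \cite[Section 2.1]{BeT}.

\begin{proposition}\label{Background}\hfill
\begin{enumerate}
\item[(a)] Every superclass contains exactly one $u_\mu$ with $\mu\in\scS_N$.
\item[(b)] Every $v\in\fklt_N$ lies in $\overline{B_Nv_\lambda B_N}$ for exactly one $\lambda\in\scS_N$, called its \emph{type}. Up to isomorphism, the submodule $V^\lambda$ of $\LV_N$ spanned by $\overline{B_Nv}$ depends only on $\lambda$.
\item[(c)] The characters $\chi^\lambda$ of the $V^\lambda$ form a basis of the functions constant on superclasses. They satisfy $\chi^\lambda=\prod_{i\smile j\in\lambda}\chi^{i\smile j}$, and with $I=(i,j)$,
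\begin{equation}\label{ArcValue}
\chi^{i\smile j}(u_\mu)=q^{|I|-|\mu_I|}\cdot
\begin{cases}
0&\text{if an arc of $\mu$ joins $i$ or $j$ to a node of $I$,}\\
-1&\text{if $i\smile j\in\mu$,}\\
q-1&\text{otherwise.}
\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}

As in \cite{BT}, we write $V^{i\marc{m}j}$ for the $m$th tensor power of $V^{i\smile j}$, and
$$\vphi^m_k=(q^m-1)(q^{m-1}-1)\cdots(q^{m-k+1}-1).$$
Thus $\vphi^m_0=1$, $\vphi^m_k\vphi^{m-k}_l=\vphi^m_{k+l}$, and $\vphi^m_k=0$ for $k>m\geq0$.

\section{Rainbow restrictions}\label{Rainbow}

In this section we identify a restricted arc with a count of fixed vectors and find how that count changes when a node is removed. The rainbow theorem is an immediate consequence.

\subsection{Fixed vectors}

For an interval $I$, let $u_I$ be the $I\times I$ submatrix of $u$, and define
$$\pi_I(u)=\#\{v\in\FF_q^I\mid u_Iv=v\}=q^{|I|-\mathrm{rank}(u_I-1)}.$$
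This function is never zero, and $\pi_\emptyset=1$. Taking the $I\times I$ submatrix is multiplicative on upper-triangular matrices. Hence $\pi_I$ is constant on superclasses, with values
\begin{equation}\label{PiValue}
\pi_I(u_\mu)=q^{|I|-|\mu_I|}.
\end{equation}

Suppose that $N\subseteq N'$, and embed $\UT_N$ in $\UT_{N'}$ by extending with the identity matrix. Let $y<z$ lie in $N'-N$. Let $I$ be the set of nodes of $N$ covered by $y\smile z$, and let $d$ be the number of other nodes it covers. Each superclass of $\UT_N$ lies in a superclass of $\UT_{N'}$, so (\ref{ArcValue}) and (\ref{PiValue}) give
\begin{equation}\label{ArcRestriction}
\Res^{\UT_{N'}}_{\UT_N}(\chi^{y\smile z})=(q-1)q^d\,\pi_I.
\end{equation}
In particular, replacing $m$ nested arcs over $I$ by $m$ copies of a single arc changes the restriction only by a known power of $q$.

\subsection{Removing a node}

Let $I$ be a nonempty interval. The matrices of $\fklt_N$ supported in the first column of the block $I\times I$ span a submodule of $\LV_N$; call its character $\col_I$. Those supported in the last row of this block span a submodule of $\RV_N$; call its character $\row_I$.

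\begin{lemma}\label{OneNode}
Let $(x,\psi)$ be either $(\min I,\col_I)$ or $(\max I,\row_I)$, let $I'=I-\{x\}$, and let $k$ be an integer.
\begin{enumerate}
\item[(a)] We have $\pi_I^k=\pi_{I'}^k+(q^k-1)\,\psi\,\pi_{I'}^{k-1}$.
\item[(b)] If $\lambda\in\scS_N$ has an arc with endpoint $x$ that covers all of $I'$, then $\chi^\lambda\pi_I^k=q^k\chi^\lambda\pi_{I'}^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $x=\min I$ and $\psi=\col_I$. Fix $u\in\UT_N$, write
$$u_I=\begin{pmatrix}1&w\\0&u_{I'}\end{pmatrix},$$
and let $Z$ be the fixed space of $u_{I'}$, so that $\pi_{I'}(u)=|Z|$. In the column module, $u$ sends the basis element $v\in\FF_q^{I'}$ to $\vartheta(wv)$ times the basis element $u_{I'}v$. Therefore
$$\psi(u)=\sum_{v\in Z}\vartheta(wv),\qquad\text{while}\qquad \pi_I(u)=q\cdot\#\{v\in Z\mid wv=0\}.$$
If $w$ vanishes on $Z$, then $\psi(u)=|Z|$ and $\pi_I(u)=q|Z|$. Otherwise $\psi(u)=0$ and $\pi_I(u)=|Z|$. The identity holds in both cases. For $\row_I$, use the same argument with row vectors and $u_I^{-1}=\left(\begin{smallmatrix}u_{I'}^{-1}&w\\0&1\end{smallmatrix}\right)$, noting that $u_I^{-1}$ fixes exactly $\pi_I(u)$ row vectors.

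(b) If $\chi^\lambda(u_\mu)\neq0$, then by (\ref{ArcValue}) no arc of $\mu$ joins $x$ to $I'$. Thus $\mu_I=\mu_{I'}$, and (\ref{PiValue}) gives $\pi_I(u_\mu)=q\,\pi_{I'}(u_\mu)$.
\end{proof}

\subsection{Core modules}

For $K\subseteq N$, let $V_N^K\subseteq\LV_N$ be spanned by the matrices supported in the columns $K$. The \emph{core modules} are
$$V_N^k=\bigoplus_{K\subseteq N,\ |K|=k}V_N^K.$$
Left multiplication acts on each column separately, and $\tr((u-1)v)$ is additive over the columns of $v$. So $V_N^K$ is the tensor product of its columns, and its character is
$$\psi_N^K=\prod_{i\in K}\col_{[i,\max N]}.$$

Now let $A$ be an initial interval of $N$ and let $m\geq0$. Starting from $\pi_N^m$, remove the nodes of $A$ from left to right by Lemma \ref{OneNode}(a), and let $K$ be the set of nodes at which the second term is chosen. Each such choice contributes a column and lowers the exponent by one, so the scalars picked up are $q^m-1$, $q^{m-1}-1$, and so on. Hence
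\begin{equation}\label{LeftSweep}
\pi_N^m=\sum_{K\subseteq A}\vphi^m_{|K|}\,\psi_N^K\,\pi_{N-A}^{m-|K|}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.10]{BT}}]\label{RainbowTheorem}
If $N'=N\cup\{n_-,n_+\}$ with $n_-<N<n_+$, then for $m\geq0$,
$$\Res^{\UT_{N'}}_{\UT_N}\big(V^{n_-\marc{m}n_+}\big)\cong(q-1)^m\bigoplus_{k=0}^m\vphi^m_k\,V_N^k.$$
\end{theorem}

\begin{proof}
By (\ref{ArcRestriction}), the left side has character $(q-1)^m\pi_N^m$. Take $A=N$ in (\ref{LeftSweep}).
\end{proof}

\begin{remark}
Evaluated at $u$, this theorem is the classical enumeration by rank of the $m$-tuples of vectors in a finite vector space, here the fixed space of $u$.
\end{remark}

\section{Double rainbow restrictions}\label{Peel}

We now add a sweep from the right to obtain the main theorem. Let $N\neq\emptyset$ and $N'=N\sqcup\{n_{--},n_-,n_+,n_{++}\}$, where
$$n_{--}<N<n_{++}\qquad\text{and}\qquad n_{--}\leq n_-\leq n_+\leq n_{++}.$$
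Let $N_<$, $N_=$ and $N_>$ consist of the nodes of $N$ before $n_-$, between $n_-$ and $n_+$, and after $n_+$, respectively. Any of the three may be empty. Put $N_\leq=N_<\cup N_=$ and $N_\geq=N_=\cup N_>$, and let
$$c=\big|\{n_-,n_+\}-\{n_{--},n_{++}\}\big|.$$
When $n_-=n_+$, we read $V^{n_-\smile n_+}$ as $q-1$ copies of the trivial module. In every case, (\ref{ArcRestriction}) says that on $\UT_N$,
\begin{equation}\label{TwoArcs}
\chi^{n_{--}\smile n_{++}}=(q-1)q^c\,\pi_N\qquad\text{and}\qquad\chi^{n_-\smile n_+}=(q-1)\,\pi_{N_=}.
\end{equation}

\subsection{Endpoint submodules}

Let $\LV_N^{K\hookleftarrow R}\subseteq\LV_N$ be spanned by the matrices that are supported in the columns $K$ and whose type $\lambda$ has $\epr\lambda=R$. Symmetrically, let $\RV_N^{L\hookrightarrow J}\subseteq\RV_N$ be spanned by the matrices that are supported in the rows $J$ and whose type $\lambda$ has $\epl\lambda=L$. The respective actions preserve these conditions.

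Suppose that $v=\overline{av_\lambda a'}$, with $a,a'\in B_N$, is supported in the columns $K$. Then so is $\overline{a^{-1}v}=\overline{v_\lambda a'}$, whose $(j,i)$ entry is $a'_{ii}\neq0$ for each $i\smile j\in\lambda$. Hence $\epl\lambda\subseteq K$. This gives the only two properties of these modules that we need.
\begin{enumerate}
\item[(P1)] The character $\psi^{K\hookleftarrow R}$ of $\LV_N^{K\hookleftarrow R}$ is a sum of supercharacters $\chi^\lambda$ with $\epl\lambda\subseteq K$ and $\epr\lambda=R$, by Proposition \ref{Background}(b). The multiplicities play no role. In particular, it is zero unless $|R|\leq|K|$. Also $\psi_N^K=\sum_{R\subseteq N}\psi^{K\hookleftarrow R}$.
\item[(P2)] A matrix of type $\lambda$ is supported in the columns $N_\geq$ if and only if $\epl\lambda\subseteq N_\geq$; the ``if'' holds because right multiplication by $B_N$ only moves entries to the right. So for $J\subseteq N_>$, the module $\bigoplus_{L\subseteq N_\geq}\RV_N^{L\hookrightarrow J}$ is spanned by all elements of $\fklt_N$ supported in $J\times N_\geq$. It is the tensor product of its rows, and its character is
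$$\rho^J=\prod_{j\in J}\row_{[\min N_\geq,\,j]}.$$
\end{enumerate}

\begin{remark}
In \cite{BT}, the basis of $\LV_N^{K\hookleftarrow R}$ is described as the set of $\overline{av_\lambda a'}$ with $\epl\lambda\subseteq K$, $\epr\lambda=R$, $a\in B_N$ and $a'\in B_K$. This is the same set. Such matrices are supported in the columns $K$, and in the argument above $\overline{v_\lambda a'}$ is unchanged if the entries of $a'$ outside $K\times K$ are replaced by those of the identity. Both there and here, the second family is the reflection of the first across the antidiagonal.
\end{remark}

\subsection{Peel modules}

The \emph{peel modules} of \cite{BT} are
$$V^{(b;f)}_{N_=\subseteq N}=\bigoplus_{\substack{K\subseteq N_<,\ R\subseteq N,\ J\subseteq N_>-R\\ |K|+|J|=f,\ |R\cap N_>|=b}}\ \bigoplus_{L\subseteq N_\geq}q^{\wt_R^\uparrow(J)}\ \LV_N^{K\hookleftarrow R}\otimes\RV_N^{L\hookrightarrow J}.$$
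By (P2), the character $\psi^{(b;f)}$ of this module is the sum of $q^{\wt_R^\uparrow(J)}\psi^{K\hookleftarrow R}\rho^J$ over the same triples $(K,R,J)$.

\begin{theorem}[{\cite[Theorem 4.3]{BT}}]\label{PeelTheorem}
For $m,\ell\geq0$, there is an isomorphism of $\UT_N$-modules
\begin{multline*}
V^{n_{--}\marc{m}n_{++}}\otimes V^{n_-\marc{\ell}n_+}\\
\cong q^{cm}\bigoplus_{\substack{0\leq b\leq\min\{|N_<|,|N_>|\}\\ b\leq f\leq\min\{m,|N_<\cup N_>|\}}}(q-1)^fq^{(m-f)b}\vphi^m_f\ V^{(b;f)}_{N_=\subseteq N}\otimes V^{n_-\marc{m-f+\ell}n_+}.
\end{multline*}
\end{theorem}

The exponent $cm$ counts the nestings of the points $n_\pm$ in the $m$ outer arcs, which is how it is written in \cite{BT}.

\begin{proof}
Take characters by (\ref{TwoArcs}) and cancel $q^{cm}(q-1)^{m+\ell}\pi_{N_=}^\ell$. The claim becomes
\begin{equation}\label{Goal}
\pi_N^m=\sum_{b,f}q^{(m-f)b}\vphi^m_f\,\psi^{(b;f)}\,\pi_{N_=}^{m-f}.
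\end{equation}
By (\ref{LeftSweep}) with $A=N_<$, and (P1),
\begin{equation}\label{AfterLeft}
\pi_N^m=\sum_{K\subseteq N_<,\ R\subseteq N}\vphi^m_{|K|}\,\psi^{K\hookleftarrow R}\,\pi_{N_\geq}^{m-|K|}.
\end{equation}

Fix $K$ and $R$, put $b=|R\cap N_>|$, and remove the nodes $x$ of $N_>$ from right to left. If $x\in R$, then by (P1) every $\chi^\lambda$ in $\psi^{K\hookleftarrow R}$ has an arc from $N_<$ to $x$, and we use Lemma \ref{OneNode}(b). If $x\notin R$, we use Lemma \ref{OneNode}(a). The resulting terms are indexed by the set $J\subseteq N_>-R$ of nodes at which the second term of (a) is chosen. Put $f=|K|+|J|$.

The nodes of $J$ contribute $\vphi^{m-|K|}_{|J|}\rho^J$, and the exponent of $\pi$ ends at $m-f$. A node $x\in R\cap N_>$ contributes $q$ raised to the current exponent. The drops still to come are at the nodes of $J$ to its left, so that exponent is
$$m-f+\#\{j\in J\mid j<x\}.$$
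Summed over the $b$ nodes $x$, this is $(m-f)b+\wt_R^\uparrow(J)$. Thus (\ref{AfterLeft}) becomes
$$\pi_N^m=\sum_{K,R,J}q^{(m-f)b}\vphi^m_f\,\Big(q^{\wt_R^\uparrow(J)}\,\psi^{K\hookleftarrow R}\rho^J\Big)\,\pi_{N_=}^{m-f}.$$
Grouping the terms by $(b,f)$ gives (\ref{Goal}). A nonzero term has $b\leq|R|\leq|K|$ and $f\leq m$, so $(b,f)$ lies in the stated range.
\end{proof}

\section{The decomposition into supercharacters}\label{Coeff}

To reach supercharacters, we expand each column or row into arcs as soon as it appears. Extra rainbows add no difficulty, so we treat the general case first and then specialize.

\subsection{Columns and rows}

Call $i\smile i$ a \emph{loop}, and put $\chi^{i\smile i}=1$. The next lemma also occurs as the base case in the proof of \cite[Lemma 4.9]{BT}; we derive it from Lemma \ref{OneNode}.

\begin{lemma}\label{OneColumn}
Let $I$ be an interval with least node $i$, and let $\nu\in\scS_N$ have $\nu_I=\emptyset$. Then
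$$\chi^\nu\,\col_I=\sum_{j\in\{i\}\cup(I-\epr\nu)}q^{\#\{r\in\epr\nu\cap I\,\mid\,r>j\}}\,\chi^\nu\chi^{i\smile j}.$$
The mirror image of this identity holds for $\row_I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, starting from $\col_{\{i\}}=1$. Let $I=[i,j]$ with $j>i$. It is enough to show that $\chi^\nu\col_{[i,j]}=q\,\chi^\nu\col_{[i,j)}$ when $j\in\epr\nu$, and that $\col_{[i,j]}=\col_{[i,j)}+\chi^{i\smile j}$ in general. Lemma \ref{OneNode}(a) with $k=1$ gives
$$(q-1)\col_{[i,j]}=\pi_{[i,j]}-\pi_{(i,j]}\qquad\text{and}\qquad(q-1)\col_{[i,j)}=\pi_{[i,j)}-\pi_{(i,j)}.$$
An arc of $\nu$ with right endpoint $j$ starts to the left of $I$, so the first claim follows from Lemma \ref{OneNode}(b). The second claim reads
$$\pi_{[i,j]}-\pi_{(i,j]}-\pi_{[i,j)}+\pi_{(i,j)}=(q-1)\chi^{i\smile j}.$$
Evaluate the left side at $u_\mu$ and divide by $\pi_{(i,j)}(u_\mu)$. If $i\smile j\in\mu$, the result is $q-q-q+1=1-q$. Otherwise it is $(\alpha_i-1)(\alpha_j-1)$, where $\alpha_x=1$ if an arc of $\mu$ joins $x$ to $(i,j)$, and $\alpha_x=q$ if not. This agrees with (\ref{ArcValue}). Exchanging left and right gives the statement for rows.
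\end{proof}

\subsection{The multirainbow case}

Let $N_1\supseteq\cdots\supseteq N_p$ be intervals of $N$, with repetitions allowed. By (\ref{ArcRestriction}), any family of nested arcs with endpoints outside $N$ restricts to an explicit multiple of a product $\pi_{N_1}\cdots\pi_{N_p}$. The \emph{height} of a node is $h(x)=\#\{s\mid x\in N_s\}$. Since $h$ is unimodal, we can choose a splitting $N=N^-\sqcup N^+$, with $N^-<N^+$, such that $h$ weakly increases on $N^-$ and weakly decreases on $N^+$. Call an arc from $N^-$ to $N^+$ a \emph{bridge}, and for $\gamma\in\scS_N$ let
$$\Free(\gamma)=(N^--\epl\gamma)\cup(N^+-\epr\gamma).$$

\begin{theorem}\label{MultiTheorem}
The coefficient of $\chi^\gamma$ in $\pi_{N_1}\cdots\pi_{N_p}$ is
$$q^{\nst_\gamma^\gamma}\sum_{G\subseteq\Free(\gamma)}q^{\nst_G^\gamma}\ \prod_{s=1}^k\big(q^{h_s-s+1}-1\big)\prod_{\substack{i\smile j\in\gamma\\ \text{a bridge}}}q^{\max\{h(i),h(j)\}-k},$$
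where $k=|\gamma|+|G|$, and $h_1\leq\cdots\leq h_k$ lists the numbers $\min\{h(i),h(j)\}$ for $i\smile j\in\gamma$ together with the numbers $h(g)$ for $g\in G$.
\end{theorem}

\begin{proof}
Merge the increasing list of $N^-$ with the decreasing list of $N^+$ so that the heights weakly increase, and remove the nodes in this order. The remaining nodes always form an interval $I$. The next node $x$ is $\min I$ if $x\in N^-$, and $\max I$ if $x\in N^+$. Each $N_s=\{y\mid h(y)\geq s\}$ equals $I$ at some moment, and we then absorb $\pi_{N_s}$ into the power of $\pi_I$.

We maintain an expansion of the product in which, when $x$ is next, every term is a scalar times
$$\chi^\nu\,\pi_I^{h(x)-d}\prod_{s>h(x)}\pi_{N_s}.$$
Here $\nu\in\scS_N$ consists of the arcs placed so far and has $\nu_I=\emptyset$, while $d$ counts the arcs and loops placed so far. Initially nothing has been placed. For $x\in N^-$ the step is as follows, and for $x\in N^+$ it is the mirror image.
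\begin{enumerate}
\item[(i)] If $x\in\epl\nu$, its arc ends to the right of $I$. Lemma \ref{OneNode}(b) removes $x$ with the factor $q^{h(x)-d}$.
\item[(ii)] If $x\notin\epl\nu$, apply Lemma \ref{OneNode}(a) and then Lemma \ref{OneColumn}. Either we place nothing, with the factor $1$, or we place an arc or loop $x\smile j$, where $j\in\{x\}\cup(I-\epr\nu)$, with the factor
$$\big(q^{h(x)-d}-1\big)\,q^{\#\{r\in\epr\nu\cap I\,\mid\,r>j\}}.$$
\end{enumerate}
Both steps preserve the stated form. At the end, each term is a multiple of some $\chi^\gamma$, and its loops lie on a set $G\subseteq\Free(\gamma)$. Each pair $(\gamma,G)$ arises exactly once: every arc or loop must be placed when the first of its endpoints is removed, and (ii) permits all of these placements.

It remains to multiply the factors. Placements occur in order of height, so the factors $q^{h(x)-d}-1$ give $\prod_s(q^{h_s-s+1}-1)$.

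Say that a bridge \emph{closes} when its second endpoint is removed. When $x\smile j$ is placed, the arcs $i\smile r\in\gamma$ with $i<x\leq j<r$ already belong to $\nu$. Those with $r\in I$ are the ones counted in the last exponent of (ii), and those with $r\notin I$ are exactly the closed bridges. These powers of $q$ therefore multiply to $q^{\nst_\gamma^\gamma+\nst_G^\gamma}$, times $q^{-1}$ for each pair of a bridge and a placement made after it closes.

Finally, step (i) occurs at $x$ exactly when a bridge $i\smile j$ closes at $x$, and then $h(x)=\max\{h(i),h(j)\}$. There are $k-d$ later placements, so this bridge contributes $q^{h(x)-d}q^{-(k-d)}=q^{h(x)-k}$ in all.
\end{proof}

\begin{example}
Let $N=\{1,2,3\}$ with $h(1)\leq h(3)\leq h(2)$, let $N^-=\{1,2\}$, and let $\gamma=\{1\smile3\}$. Then $\Free(\gamma)=\{2\}$, and the coefficient of $\chi^\gamma$ is
$$(q^{h(1)}-1)\Big(q^{h(3)-1}+q\,(q^{h(2)-1}-1)\,q^{h(3)-2}\Big)=(q^{h(1)}-1)\,q^{h(2)+h(3)-2}.$$
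\end{example}

\subsection{Poset $q$-binomial coefficients}

We finish by translating two cases of Theorem \ref{MultiTheorem} into the language of \cite{BT}. Two arcs $i\smile k$ and $j\smile l$ \emph{cross} if $i<j<k<l$. Let $\tilde\gamma$ be the set partition without crossings that has the same left endpoints and the same right endpoints as $\gamma$. Let $\cP$ be the poset on the blocks of $\tilde\gamma$ in which $\beta\prec\beta'$ when an arc of $\beta'$ covers $\beta$, and let $\wt(\beta)$ be the number of blocks above $\beta$. For $\cA\subseteq\cP$, put
$$\qbin{\cP}{k\subseteq\cA}=\sum_{S\subseteq\cA,\ |S|=k}\ \prod_{\beta\in S}q^{\wt(\beta)}\qquad\text{and}\qquad\qbin{\cP}{k}=\qbin{\cP}{k\subseteq\cP}.$$
The poset multinomials of \cite{BT} are by definition products of these sums.

\begin{corollary}[{\cite[Corollaries 3.11 and 4.11]{BT}}]
Let $\gamma\in\scS_N$.
\begin{enumerate}
\item[(a)] The multiplicity of $V^\gamma$ in the module of Theorem \ref{RainbowTheorem} is
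$$(q-1)^mq^{\nst_\gamma^\gamma}\sum_{k=|\gamma|}^m\vphi^m_k\qbin{\cP}{k-|\gamma|}.$$
\item[(b)] In the setting of Section \ref{Peel}, let ${}_\alpha\gamma_{\alpha'}$ be the set of arcs of $\gamma$ from $N_\alpha$ to $N_{\alpha'}$, and put $\gamma_=={}_=\gamma_=$ and $\gamma_{\neq}=\gamma-\gamma_=$. Let $\cA$ consist of the blocks of $\tilde\gamma$ that end in $N_<$ or begin in $N_>$, and $\cB$ of those that end in $N_=$. The multiplicity of $V^\gamma$ in the module of Theorem \ref{PeelTheorem} is $q^{cm+\nst_\gamma^\gamma}(q-1)^{m+\ell}$ times
$$\sum_{\substack{|\gamma_{\neq}|\leq f\leq m\\ |\gamma_=|\leq l\leq m-f+\ell}}q^{(m-f-l)|{}_\leq\gamma_>|+\ell|{}_=\gamma_>|}\,\vphi^m_f\,\vphi^{m-f+\ell}_l\qbin{\cP}{f-|\gamma_{\neq}|\subseteq\cA}\qbin{\cP}{l-|\gamma_=|\subseteq\cB}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
The nodes outside $\epl\gamma$ are the last nodes of the blocks of $\tilde\gamma$, and the nodes outside $\epr\gamma$ are the first nodes. The number of arcs of $\gamma$ covering a node $x$ is $\#\{i\in\epl\gamma\mid i<x\}-\#\{j\in\epr\gamma\mid j\leq x\}$, so it is the same for $\tilde\gamma$. As $\tilde\gamma$ has no crossings, its arcs covering $x$ correspond bijectively to the blocks above the block $\beta$ containing $x$. Hence $\nst^\gamma_{\{x\}}=\wt(\beta)$.

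For (a), apply Theorem \ref{MultiTheorem} to $\pi_N^m$ with $N^-=N$. All heights equal $m$, there are no bridges, and $G$ corresponds to a set of $k-|\gamma|$ blocks.

For (b), apply it to $\pi_N^m\pi_{N_=}^\ell$ with $N^-=N_\leq$. The nodes of $\Free(\gamma)$ outside $N_=$ correspond to $\cA$, and those in $N_=$ correspond to $\cB$. Put $f=|\gamma_{\neq}|+|G-N_=|$ and $l=|\gamma_=|+|G\cap N_=|$. The list of heights consists of $f$ copies of $m$ followed by $l$ copies of $m+\ell$, which gives $\vphi^m_f\vphi^{m-f+\ell}_l$. A bridge contributes $q^{m-f-l}$ if it starts in $N_<$, and $q^{m+\ell-f-l}$ if it starts in $N_=$. The scalar prefactors come from (\ref{ArcRestriction}) and (\ref{TwoArcs}).
\end{proof}

\end{document}
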